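\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Capacity minimizers in convex potentials]
{Convexity and uniqueness of capacity minimizers in convex potentials}
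\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a coercive convex function on $\R^3$. We minimize the sum of the
Newtonian capacity of a set and the integral of $g$ over it, among sets of
prescribed volume. For every volume there is a convex minimizer. If $g$ is
strictly convex, it is the only minimizer, and it is the only convex
solution of that volume of the associated Bernoulli free boundary problem.
For uniformly convex $g$ we obtain a Wasserstein stability estimate with the
optimal constant. We also show that the least capacity of a subset of given
volume of a convex body is attained by a convex set and is subadditive under
Minkowski addition. The proof builds a calibration on the epigraph of a
negative power of the capacitary potential and carries it to an arbitrary
competitor by optimal transport.
\end{abstract}

\maketitle

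\section{Introduction and main results}

The Newtonian capacity is one of the basic set functions of potential
theory. For a measurable set $E\subset\R^3$ we use the normalization
\[
 \Cp(E)=\inf\Big\{\int_{\R^3}|\nabla v|^2\dd x:\
 v\in D^{1,2}(\R^3),\ v\ge1\text{ a.e. on }E\Big\},
\]
where $D^{1,2}(\R^3)$ is the completion of $C_c^\infty(\R^3)$ in the
Dirichlet norm. If $K$ is a convex body, that is, a compact convex set with
nonempty interior, then $\Cp(K)$ is the classical capacity. The infimum is
then attained by the capacitary potential $u_K$, which equals $1$ on $K$, is
harmonic outside $K$ and vanishes at infinity. Balls minimize capacity at
given volume; see \cite{PS} for the proof by symmetrization and \cite{DMM}
for the sharp quantitative form. Symmetrization no longer applies when the
set lies in an external field or is confined to a container. This leads to
the problem
\begin{equation}\label{eq:problem}
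 \min\{\F(E):|E|=m\},\qquad \F(E):=\Cp(E)+\int_Eg\dd x,
\end{equation}
in which $g$ is convex and has no symmetry.

With perimeter in place of capacity, the convexity of minimizers is a
question attributed to Almgren. The planar case was settled through the work
of McCann \cite{McCann98} and De Philippis--Goldman \cite{DG}, who also
proved connectedness in every dimension. Figalli--Maggi \cite{FM} treated
small volumes. For large volumes, see Caselles--Chambolle \cite{CC} and the
recent paper of Bagagiolo--De Philippis--Goldman \cite{BDG}. The question
for a convex container was studied by Stredulinsky--Ziemer \cite{SZ}. The
large-volume arguments use the fact that the constrained minimizer also
minimizes an unconstrained functional with a Lagrange multiplier. This fails
for smaller volumes.

The same difficulty is well known for capacity. The Euler--Lagrange equation
of \eqref{eq:problem} is the Bernoulli condition
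\begin{equation}\label{eq:bernoulli}
 |\nabla u_K|^2=\lambda-g\qquad\text{on }\partial K.
\end{equation}
Regularity for volume-constrained problems of this kind goes back to
Aguilera--Alt--Caffarelli \cite{AAC}. Solutions of Bernoulli problems are
divided into stable, or elliptic, and unstable, or hyperbolic, ones; see
Flucher--Rumpf \cite{FR}. Comparison methods produce convex solutions of the
first type, as in Henrot--Shahgholian \cite{HS} and Cardaliaguet--Tahraoui
\cite{CT}. Henrot--Onodera \cite{HO} constructed families of hyperbolic
solutions by an implicit function theorem. Volume-constrained minimizers can
be of the second type: already for $g=0$, the function
$r\mapsto\Cp(B_r)-\lambda|B_r|$ has a strict maximum at its critical point.
The cited results therefore do not decide whether minimizers of
\eqref{eq:problem} are convex or unique.

We settle this capacitary form of Almgren's question for strictly convex
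potentials, at every volume and with no smoothness assumption. For general
convex potentials and for convex containers we prove that a convex minimizer
exists.

We use the following weak form of \eqref{eq:bernoulli}.

\begin{definition}\label{def:solution}
A convex body $K$ is a \emph{convex solution} for $g$ if there is
$\lambda\in\R$ such that
\begin{gather}
 \limsup_{y\to x,\ y\notin K}|\nabla u_K(y)|^2\le\lambda-g(x)
 \qquad\text{for every }x\in\partial K,\label{eq:B1}\\
 \Cp(K)\ge\int_{\partial K}\sqrt{\lambda-g}\dd S.\label{eq:B2}
\end{gather}
\end{definition}

A convex body that satisfies \eqref{eq:bernoulli} classically is a convex
solution, because then $\Cp(K)=\int_{\partial K}|\nabla u_K|\dd S$. For sets
$K,E$ of equal volume, let $\Pi(K,E)$ be the set of nonnegative measures on
$\R^3\times\R^3$ with marginals $\mathbf 1_K\dd x$ and $\mathbf 1_E\dd y$.
Our first result compares a convex solution with an arbitrary set.

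\begin{theorem}\label{thm:comparison}
Let $g:\R^3\to\R$ be convex and let $K$ be a convex solution for $g$. If $E$
is measurable, $|E|=|K|$ and $\int_E|y|\dd y<\infty$, then
\begin{equation}\label{eq:comparison}
 \Cp(E)\ge\Cp(K)-\sup_{\pi\in\Pi(K,E)}\int\nabla g(x)\cdot(y-x)\dd\pi(x,y).
\end{equation}
\end{theorem}

When $g=0$ and $K$ is a ball, \eqref{eq:comparison} is the isocapacitary
inequality. Together with an existence result, it solves
\eqref{eq:problem}.

\begin{theorem}\label{thm:main}
Let $g:\R^3\to\R$ be convex, with $g(x)\to+\infty$ as $|x|\to\infty$, and
let $m>0$. Then there is a convex solution of volume $m$. Every convex
solution $K$ of volume $m$ is a minimizer of \eqref{eq:problem}, and
\begin{equation}\label{eq:deficit}
 \F(E)-\F(K)\ge\inf_{\pi\in\Pi(K,E)}
 \int\big[g(y)-g(x)-\nabla g(x)\cdot(y-x)\big]\dd\pi(x,y)
\end{equation}
for every measurable set $E$ of volume $m$.
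\end{theorem}

\begin{corollary}\label{cor:unique}
Let $g$ be coercive and strictly convex. For every $m>0$, problem
\eqref{eq:problem} has exactly one minimizer up to null sets. This minimizer
is a convex body, and it is the only convex solution of volume $m$.
\end{corollary}

\begin{corollary}\label{cor:stability}
Let $g-\frac a2|x|^2$ be convex for some $a>0$, and let $K$ be the minimizer
of volume $m$. Then every measurable set $E$ of volume $m$ satisfies
\[
 \F(E)-\F(K)\ge\frac a2\inf_{\pi\in\Pi(K,E)}\int|x-y|^2\dd\pi(x,y).
\]
The constant $a/2$ is optimal in this class of potentials.
\end{corollary}

We turn to containers. For a convex body $C\subset\R^3$ and $0<m\le|C|$, put
\[
 I(C,m):=\inf\{\Cp(E):E\subset C,\ |E|=m\}.
\]

\begin{theorem}\label{thm:container}
The infimum $I(C,m)$ is attained by a convex body. If $C_0,C_1$ are convex
bodies and $0<m_i\le|C_i|$, then
\begin{equation}\label{eq:subadditive}
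 I\big(C_0+C_1,(m_0^{1/3}+m_1^{1/3})^3\big)\le I(C_0,m_0)+I(C_1,m_1).
\end{equation}
\end{theorem}

In particular, $C_0+C_1$ contains a convex body $K$ with
\[
 |K|^{1/3}=|C_0|^{1/3}+|C_1|^{1/3},\qquad \Cp(K)\le\Cp(C_0)+\Cp(C_1).
\]
For the full sum $C_0+C_1$, Borell \cite{Borell83} proved the opposite
inequality between capacities.

The argument has three steps. In the first we replace the potential by a
convex negative power $\phi$, in the spirit of the power-concavity theory of
Borell \cite{Borell84} and Kennington \cite{Kennington}. The round
paraboloids lying below $\phi$ define a vector field on its epigraph. A
convex-envelope computation, related to that of Alvarez--Lasry--Lions
\cite{ALL}, shows that a stress tensor associated with this field is
nonnegative.

In the second step we move the field to the epigraph of a competitor by a
monotone transport map. This follows Gromov's proof of the isoperimetric
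inequality \cite{MS} and the proof of the Sobolev inequality by
Cordero-Erausquin--Nazaret--Villani \cite{CNV}. In those proofs the extremal
is explicit and its field is linear. Here the field is nonlinear, and the
additional terms are controlled by the stress tensor. In the third step we
construct convex solutions of every volume from fixed points of a
discretized Bernoulli condition. Conditions on the distance between level
sets have been used before for stable solutions; see, for instance,
\cite{GGS}.

Two limitations should be stated. The proof uses that the dimension is three
(Remark~\ref{rem:dimension}). If $g$ is not strictly convex, or in the case
of a container, we do not prove that every minimizer is convex.

Section~\ref{sec:calibration} constructs the calibration, and
Section~\ref{sec:transport} derives a transport inequality from it.
Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:comparison}.
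Section~\ref{sec:existence} gives the existence of convex solutions and the
proofs of the other results. Appendix~\ref{app:boundary} treats the boundary
behavior of the calibration.

\section{A calibration on convex epigraphs}\label{sec:calibration}

In this section and the next we fix $0<M\le\frac12$ and put
\[
 n:=2+2M,\qquad R:=\frac{n+1}M=2+\frac3M,\qquad
 \N\phi:=\phi^2\Delta\phi-\frac n2\phi|\nabla\phi|^2.
\]
These choices are explained by the identities
\begin{equation}\label{eq:dictionary}
 |\nabla U|^2=M^2\phi^{-n}|\nabla\phi|^2,\qquad
 \Delta U=-MU^{R-1}\N\phi,\qquad U^R=\phi^{-n-1},
\end{equation}
which hold for $U=\phi^{-M}$.

\begin{definition}\label{def:admissible}
Let $D\subset\R^3$ be bounded, open and convex, and let $\Lambda:\R^3\to\R$
be concave. A function $\phi:D\to[1,\infty)$ is \emph{admissible} for
$\Lambda$ if, for some $\sigma,A,\rho>0$, the following hold.
\begin{itemize}
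\item[(A1)] $\phi\in C^{1,1}_{\rm loc}(D)$, $\phi\to\infty$ at $\partial D$,
and $D^2\phi\ge\sigma I$ a.e.
\item[(A2)] At every $x\in D$, $\phi$ is touched locally from above by a
$C^2$ function $\widetilde\phi$ with $\N\widetilde\phi(x)\le\Lambda(x)$.
\item[(A3)] $|\nabla\phi|\le A\phi^{1+M/2}$ in $D$, and $\phi\le2$ on some
closed ball of radius $\rho$.
\end{itemize}
We set $k_0:=2A/\rho+2/\rho^2$.
\end{definition}

Condition (A2) implies $\N\phi\le\Lambda$ a.e. Fix an admissible $\phi$.
Until the end of Section~\ref{sec:transport}, constants denoted by $C$ may
depend on all the data. We write points of $\R^4$ as $X=(x,t)$ and vectors
as $p=(\bar p,p_4)$, and we put
\[
 \A:=\{(x,t):x\in D,\ t>\phi(x)\},\qquad d(X):=t-\phi(x).
\]
The sets $\overline\A\cap\{t\le j\}$ are compact subsets of $D\times\R$. Let
$\Gamma$ be the supremum of all affine functions that lie below $-|x|^2/2$
on $\overline\A$. We call these functions \emph{minorants}. The function
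$\Gamma$ is bounded and convex, and
\[
 \Phi:=\Gamma+\tfrac12|x|^2\le0.
\]
We first describe the supporting planes of $\Gamma$.

\begin{lemma}\label{lem:support}
Let $X=(x,t)\in\A$ and let $l$ be an affine function supporting $\Gamma$ at
$X$. There are $k>0$ and a quadratic polynomial $P\le\phi$ with $D^2P=kI$
such that
\begin{equation}\label{eq:paraboloid}
 l(y,s)+\tfrac12|y|^2=\frac{P(y)-s}k.
\end{equation}
Moreover, $X=\sum_i\theta_iX_i$ is a finite convex combination, with
$\theta_i>0$, of points $X_i=(x_i,t_i)$ such that $t_i=\phi(x_i)=P(x_i)$. If
\[
 \xi:=\nabla P(x),\qquad\zeta:=|\xi|^2+2k\big(t-P(x)\big),
\]
then
\begin{equation}\label{eq:bounds}
 \sigma\le k\le k_0t^{1+M/2},\qquad\zeta\le Ct^{2+M},\qquad
 d(X)\le t-P(x)\le\frac k\sigma d(X).
\end{equation}
\end{lemma}

\begin{proof}
Since $l$ is bounded above on $\A$, we have $\partial_sl\le0$. Suppose that
$\partial_sl=0$. Then $-|y|^2/2-l$ is a nonnegative, strictly concave
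function of $y\in D$, so it has a positive minimum on
$\overline\A\cap\{s\le t+1\}$. For small $\tau>0$, the function
$l+\tau(t+1-s)$ is then a minorant that exceeds $\Gamma$ at $X$. This is
impossible. Hence $\partial_sl=-1/k$ with $k>0$, and \eqref{eq:paraboloid}
defines $P\le\phi$.

The set $\Sigma=\{(y,\phi(y)):\phi(y)=P(y)\}$ is compact. If $X$ is not in
its convex hull, there is an affine function $l'$ that is positive at $X$
and negative on $\Sigma$. On $\overline\A\cap\{l'\ge0\}$ we have
$s-P(y)\ge cs$ for some $c>0$, while $l'\le Cs$. So $l+\tau l'$ is a
minorant for small $\tau>0$, which is again impossible. This gives the
points $X_i$.

Put $\xi_i=\nabla\phi(x_i)=\nabla P(x_i)$. Since $|\nabla P|^2-2kP$ is
constant,
\begin{equation}\label{eq:affine}
 \xi_i=\xi+k(x_i-x),\qquad|\xi_i|^2=\zeta+2k(t_i-t).
\end{equation}
Choose $i$ with $t_i\le t$, and choose $y$ in the ball of (A3) with
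$|y-x_i|\ge\rho$. Then
\[
 2\ge P(y)\ge1-|\xi_i||y-x_i|+\tfrac k2|y-x_i|^2,
\]
so $k\le2|\xi_i|/\rho+2/\rho^2\le k_0t^{1+M/2}$. The bound for $\zeta$
follows from \eqref{eq:affine} with the same $i$.

Finally, $-k\Phi(X)=t-P(x)\ge d(X)$. The paraboloid $P_0$ with Hessian
$\sigma I$ that is tangent to $\phi$ at $x$ lies below $\phi$. Thus
$(P_0(y)-s)/\sigma-|y|^2/2$ is a minorant, and $-\Phi(X)\le d(X)/\sigma$.
These two inequalities give the rest of \eqref{eq:bounds}.
\end{proof}

Since $\zeta>|\xi|^2$, the matrix
\[
 Q:=\begin{pmatrix}I&\xi\\ \xi^T&\zeta\end{pmatrix}
\]
is positive definite. The next lemma passes the differential inequality (A2)
from the graph of $\phi$ to the interior of $\A$.

\begin{lemma}\label{lem:hessian}
We have $\Gamma\in C^{1,1}_{\rm loc}(\A)$, and almost everywhere in $\A$,
\begin{equation}\label{eq:trace}
 kt^2\tr(QD^2\Gamma)\le\Lambda(x)+\frac n2t\zeta-3kt^2.
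\end{equation}
\end{lemma}

\begin{proof}
Fix $X$ and $l$ as in Lemma~\ref{lem:support}. Let $\widetilde\phi_i$ be
given by (A2) at $x_i$, and put $B_i=D^2\widetilde\phi_i(x_i)-kI$. Then
$B_i\ge0$, because $\widetilde\phi_i\ge P$ near $x_i$ with equality at
$x_i$. By \eqref{eq:affine},
\[
 t_i^2\tr B_i\le\Lambda(x_i)+\frac n2(\zeta-2kt)t_i-(3-n)kt_i^2.
\]
Since $n\le3$, the right-hand side is a concave function of $X_i$. Therefore
\begin{equation}\label{eq:jensen}
 \sum_i\theta_it_i^2\tr B_i\le\Lambda(x)+\frac n2t\zeta-3kt^2.
\end{equation}

We now move the points $X_i$ along the graph. Define $J_i:\R^3\to\R^4$ by
$J_ia=(a,\xi_i\cdot a)$. Formula \eqref{eq:affine} says that
\[
 J_iJ_i^T-Q=k\big[(X_i-X)\otimes e_4+e_4\otimes(X_i-X)\big].
\]
Let $V$ be the span of the vectors $X_i-X$, and let $\mathsf P$ be the
orthogonal projection onto $V^\perp$. Then
$\mathsf PJ_iJ_i^T\mathsf P=\mathsf PQ\mathsf P$ for every $i$. Let $N$ be
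the inverse of this operator on $V^\perp$, extended by zero on $V$, and put
$A_i=J_i^TN$. We obtain
\[
 \mathsf PJ_iA_i=\mathsf P,\qquad A_iQA_i^T=J_i^TNJ_i=(J_i^TNJ_i)^2.
\]
In particular, $A_iQA_i^T$ is an orthogonal projection of $\R^3$.

Since $\sum_i\theta_it_i/t=1$, the vector $h-\sum_i\theta_i(t_i/t)J_iA_ih$
lies in $V$ for every $h\in\R^4$. Write it as $\sum_i\omega_i(h)X_i$, with
linear forms $\omega_i$ whose sum is zero. For small $h$ set
\[
 x_i(h)=x_i+\frac{t_i}tA_ih,\qquad
 \Xi(h)=\sum_i\big(\theta_i+\omega_i(h)\big)\big(x_i(h),\phi(x_i(h))\big).
\]
The map $\Xi$ is of class $C^1$, with $\Xi(0)=X$ and $D\Xi(0)=I$. The
convexity of $\Gamma$ and \eqref{eq:paraboloid} give
\[
 (\Gamma-l)(\Xi(h))\le\frac1k\sum_i\big(\theta_i+\omega_i(h)\big)
 (\phi-P)(x_i(h))\le\frac12Bh\cdot h+o(|h|^2),
\]
where $B=k^{-1}\sum_i\theta_i(t_i/t)^2A_i^TB_iA_i\ge0$. By the inverse
function theorem, the same bound holds for $(\Gamma-l)(X+h)$. Also
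\begin{equation}\label{eq:QB}
 kt^2\tr(QB)=\sum_i\theta_it_i^2\tr(B_iA_iQA_i^T)
 \le\sum_i\theta_it_i^2\tr B_i.
\end{equation}
By \eqref{eq:bounds}, $Q^{-1}$ is bounded on compact subsets of $\A$. Hence
so is $B$, by \eqref{eq:jensen} and \eqref{eq:QB}. Thus $\Gamma$ is locally
semiconcave. Being convex, it belongs to $C^{1,1}_{\rm loc}(\A)$. At its
points of twice differentiability we have $D^2\Gamma\le B$, and
\eqref{eq:trace} follows.
\end{proof}

Consequently $k$, $\xi$ and $\zeta$ are locally Lipschitz functions of $X$,
and $\nabla\Phi=(\xi,-1)/k$. We define
\begin{equation}\label{eq:def-z}
 z:=(2\xi,\zeta),\qquad w:=-\sqrt{-2\Phi},\qquad
 \kappa:=\frac12\dv z-\frac{n\zeta}{2t}-\frac{\Lambda(x)}{t^2}.
\end{equation}
We write $(Dz)_{ij}=\partial_jz_i$. We shall also use the convex function
\[
 H(p):=\frac{1+|\bar p|^2}{-p_4},\qquad p_4<0.
\]

\begin{proposition}\label{prop:calibration}
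The function $w$ is bounded, locally uniformly convex and of class
$C^{1,1}_{\rm loc}$ in $\A$. It satisfies $\partial_tw<0$ and
$z=\nabla H(\nabla w)$. Almost everywhere,
\begin{equation}\label{eq:Dz}
 Dz=D^2H(\nabla w)D^2w=2k(I+QD^2\Gamma),\qquad\kappa\le k,\qquad
 \dv z+|\kappa|\le Ct^{1+M}.
\end{equation}
In particular, $Dz$ is self-adjoint for the inner product defined by $D^2w$,
and its eigenvalues are at least $2k$.
\end{proposition}

\begin{proof}
We have $\nabla w=(\xi,-1)/(k|w|)$ and $\zeta-|\xi|^2=k^2w^2$. Direct
computation gives $\nabla H(\nabla w)=z$, $D^2H(\nabla w)=2k|w|Q$ and
\begin{equation}\label{eq:Qinverse}
 Q^{-1}=\operatorname{diag}(1,1,1,0)+\nabla w\otimes\nabla w.
\end{equation}
Differentiating $\Gamma+|x|^2/2=-w^2/2$ twice, we find
$|w|D^2w=Q^{-1}+D^2\Gamma$. This proves the convexity of $w$ and the formula
for $Dz$. Taking the trace and using \eqref{eq:trace}, we get
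\[
 8k\le\dv z\le2k+\frac{n\zeta}t+\frac{2\Lambda}{t^2}.
\]
The remaining assertions follow from this and \eqref{eq:bounds}.
\end{proof}

The matrix $Dz-2\kappa I$ is the stress tensor mentioned in the
introduction. Its behavior near the graph of $\phi$ is described by the
following lemma, which is proved in Appendix~\ref{app:boundary}. Put
$\nn=(\nabla\phi(x),-1)=-\nabla d$.

\begin{lemma}\label{lem:boundary}
Let $D'\Subset D$ be open. Then $z(x,\phi(x)+\delta)$ converges to
$(2\nabla\phi,|\nabla\phi|^2)$ uniformly in $D'$ as $\delta\downarrow0$.
Moreover,
\begin{gather}
 \frac1\delta\int_{\{x\in D',\ \delta<d<2\delta\}}
 |\nn^T(Dz-2kI)|\dd X\longrightarrow0,\label{eq:traction1}\\
 \frac1\delta\int_\delta^{2\delta}(k-\kappa)(\,\cdot\,,\phi+s)\dd s
 \overset{*}{\rightharpoonup}\frac{\Lambda-\N\phi}{\phi^2}
 \qquad\text{in }L^\infty(D').\label{eq:traction2}
\end{gather}
\end{lemma}

\section{A transport inequality for the Dirichlet energy}
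\label{sec:transport}

We now compare $U=\phi^{-M}$ with a function that has no convexity property.
Fix $L>0$ and put
\begin{equation}\label{eq:def-B}
 \mathfrak h:=L|\nabla\phi|-x\cdot\nabla\phi+\phi-1,\qquad
 \mathfrak B:=2\int_D\phi^{-n-2}(\Lambda-\N\phi)\,\mathfrak h\dd x.
\end{equation}
The integrand is bounded, by (A3) and the inequalities
$0\le\Lambda-\N\phi\le\Lambda+\frac n2\phi|\nabla\phi|^2$.

\begin{proposition}\label{prop:transport}
Let $v:\R^3\to[0,1]$ be Lipschitz, with support in $B_L=B_L(0)$, and assume
that $\int v^R=\int_DU^R$. Then there is a nonnegative measure $\pi$ with
marginals $\mathbf 1_DU^R\dd x$ and $v^R\dd y$ such that
\begin{equation}\label{eq:transport}
 \int|\nabla v|^2\ge\int_D|\nabla U|^2
 +\frac{2M}R\int\nabla\Lambda(x)\cdot(y-x)\dd\pi
 -M^2\mathfrak B-6M^2k_0\big(|D|+|B_L|\big).
\end{equation}
\end{proposition}

For the proof, put $\psi=v^{-1/M}$ on $\{v>0\}$, and define
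\[
 \A'=\{(x,t):v(x)>0,\ t>\psi(x)\},\qquad
 \dd\nu=t^{-n-2}\mathbf 1_{\A}\dd X,\qquad
 \dd\mu=t^{-n-2}\mathbf 1_{\A'}\dd X.
\]
The open set $\A'$ lies in $\mathcal C:=\overline{B_L}\times[1,\infty)$. The
$x$-marginals of $(n+1)\nu$ and $(n+1)\mu$ have densities $U^R$ and $v^R$,
so $\nu$ and $\mu$ have equal mass. The function $t^{3+M}$ is integrable for
both measures. We use the cutoffs $\eta_j(t)=\min\{1,(2-t/j)_+\}$.

\subsection{The stress inequality}

Let $\mathsf b=2t\dv z-n\zeta-2(n+2)t\kappa$, so that
$|\mathsf b|\le Ct^{2+M}$. For $S\in\R^4$ and a $4\times4$ matrix $W$,
define at $X\in\A$
\[
 \mathcal L(S,W):=t^2\tr\big((Dz-2\kappa I)(W-I)\big)
 -\mathsf b\,(S_4-t)+2\nabla\Lambda(x)\cdot(\bar S-x).
\]

\begin{lemma}\label{lem:stress}
Let $S:\A\to\mathcal C$ be bounded and locally Lipschitz, and assume that
$\tr((Dz-2\kappa I)DS)\ge0$ a.e. Then
$\int\mathcal L(S,DS)\dd\nu\le\mathfrak B$.
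\end{lemma}

\begin{proof}
First let $Y$ be a Lipschitz field with compact support in $\A$, and put
$\omega=t^{-n}$. The identity
$\int\tr(Dz\,D(\omega Y))=\int\dv z\,\dv(\omega Y)$ and one integration by
parts give
\[
 \int\omega\tr(Dz\,DY)\dd X
 =\int\big[(\omega\dv z+\omega'\zeta)\dv Y
 +(\omega'\dv z+\omega''\zeta)Y_4\big]\dd X.
\]
By \eqref{eq:def-z},
$\omega\dv z+\omega'\zeta=2\omega\kappa+2\Lambda t^{-n-2}$. We integrate the
term containing $\Lambda$ by parts, and use the relation
$-nt\dv z+n(n+1)\zeta+2(n+2)\Lambda/t=\mathsf b$. The result is
\begin{equation}\label{eq:stress-identity}
 \int\big[t^2\tr\big((Dz-2\kappa I)DY\big)-\mathsf bY_4
 +2\nabla\Lambda\cdot\bar Y\big]\dd\nu=0.
\end{equation}

Now put $Y=S-X$ and $\chi_\delta=\min\{1,(d/\delta-1)_+\}$. Applying
\eqref{eq:stress-identity} to $\chi_\delta\eta_jY$, we obtain
\begin{equation}\label{eq:cutoff}
\begin{aligned}
 \int\chi_\delta\eta_j\mathcal L(S,DS)\dd\nu
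 ={}&\frac1\delta\int_{\{\delta<d<2\delta\}}
 \eta_j\omega\,\nn^T(Dz-2\kappa I)Y\dd X\\
 &+\frac1j\int_{\A\cap\{j<t<2j\}}
 \chi_\delta\omega\,e_4^T(Dz-2\kappa I)Y\dd X.
\end{aligned}
\end{equation}
In the first term, write $Dz-2\kappa I=(Dz-2kI)+2(k-\kappa)I$. Since $S$
takes values in $\mathcal C$, we have $\nn\cdot Y\le\mathfrak h+d$. Since
$k\ge\kappa$, Lemma~\ref{lem:boundary} shows that the upper limit of this
term as $\delta\downarrow0$ is at most
\[
 2\int_D\eta_j(\phi)\phi^{-n-2}(\Lambda-\N\phi)\mathfrak h\dd x.
\]
This quantity tends to $\mathfrak B$ as $j\to\infty$.

For the second term, note that by \eqref{eq:Dz} the matrix $Dz$ is also
positive and self-adjoint for the inner product defined by $Q^{-1}$. We have
$|\bar Y|\le C$ and $|Y_4|\le Ct$. The Cauchy--Schwarz inequality and
\eqref{eq:Qinverse} therefore give
\[
 |e_4^TDz\,Y|\le(\dv z)\,\zeta^{1/2}(Y^TQ^{-1}Y)^{1/2}
 \le Ct^{2+3M/2}\big(1+|\nabla_xw|+t|\partial_tw|\big).
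\]
Also $|\kappa Y_4|\le Ct^{2+M}$. The bounded convex function $w$ has
uniformly bounded variation on lines. Hence the integral of
$1+|\nabla_xw|+t|\partial_tw|$ over $\A\cap\{j<t<2j\}$ is at most $Cj$. So
the second term in \eqref{eq:cutoff} is $O(j^{-M/2})$, uniformly in
$\delta$.

Finally, $\mathcal L(S,DS)$ is the sum of a nonnegative function and a
function bounded in absolute value by $Ct^{3+M}$. We let $\delta\downarrow0$
and then $j\to\infty$, using monotone and dominated convergence.
\end{proof}

\subsection{Transport of the calibration}

The map $\nabla w$ is injective and locally bi-Lipschitz, so
$(\nabla w)_\#\nu$ is absolutely continuous. We use McCann's form of
Brenier's theorem \cite{McCann95,McCann97}. Given two absolutely continuous
finite measures of equal mass, it provides a convex function $h$ whose
gradient pushes the first to the second. Almost everywhere for the first
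measure, the Aleksandrov Hessian $D^2h$ is invertible, the Jacobian equation
holds, and the Legendre transform $\Psi=h^*$ satisfies
$\nabla\Psi(\nabla h(p))=p$ and $D^2\Psi(\nabla h(p))=D^2h(p)^{-1}$. No
moment condition is needed.

We apply this to $(\nabla w)_\#\nu$ and $\mu$, and set
\[
 T:=\nabla h(\nabla w),\qquad W:=D^2h(\nabla w)D^2w,\qquad r:=T_4/t.
\]
Then $T_\#\nu=\mu$. Almost everywhere, $W$ is positive and self-adjoint for
the inner product $D^2w$, and
\begin{equation}\label{eq:jacobian}
 \det W=r^{n+2}.
\end{equation}
By H\"older's inequality, $t^{2+M}T_4\in L^1(\nu)$. We shall also use the
standard fact that the first and second derivatives of the mollifications of
a convex function converge almost everywhere to its gradient and its
Aleksandrov Hessian.

\begin{lemma}\label{lem:three}
The following relations hold, and all the integrands are $\nu$-integrable:
\begin{align}
 \int_D\phi^{-n}|\nabla\phi|^2\dd x
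 &=\int\big(t^2\dv z-nt\zeta\big)\dd\nu,\label{eq:E1}\\
 \int\psi^{-n}|\nabla\psi|^2\dd x
 &\ge\int\big(t^2r^2\tr(Dz\,W^{-1})-ntr\zeta\big)\dd\nu,\label{eq:E2}\\
 \mathfrak B&\ge\int\mathcal L(T,W)\dd\nu.\label{eq:E3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:E1}, apply the divergence theorem to $\eta_jt^{-n}z$ on
$\{d>\delta\}$. By Lemma~\ref{lem:boundary}, $z\cdot\nn\to|\nabla\phi|^2$ on
the boundary of this set as $\delta\downarrow0$. Then let $j\to\infty$,
using \eqref{eq:bounds} and \eqref{eq:Dz}.

We next prove \eqref{eq:E2}. The convex function $\Psi$ is finite almost
everywhere in the open set $\A'$, so it is locally Lipschitz there. Also
$\partial_t\Psi<0$ a.e. in $\A'$. Let $\Psi_i$ be its mollifications. For
$\tau,\delta>0$ and large $i$, the field $Z=\nabla H(\nabla\Psi_i-\tau e_4)$
is smooth near the compact set $\{\psi+\delta\le t\le2j\}$ and bounded there
uniformly in $i$. It satisfies $\dv Z\ge0$. Since $Z_4\ge|\bar Z|^2/4$, we
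have $Z\cdot(\nabla\psi,-1)\le|\nabla\psi|^2$. The divergence theorem gives
\[
 \int_{\{t>\psi+\delta\}}\eta_jt^{-n}\dv Z\dd X
 \le\int\psi^{-n}|\nabla\psi|^2\dd x
 +\int_{\{\psi+\delta<t<2j\}}
 \big(n+2\cdot\mathbf 1_{\{t>j\}}\big)t^{-n-1}Z_4\dd X.
\]
We let $i\to\infty$, $\tau\downarrow0$, $\delta\downarrow0$ and
$j\to\infty$, in this order. On the left we use Fatou's lemma. On the right
we use the inequality $\partial_4H(p-\tau e_4)\le\partial_4H(p)$ and the
identity
\[
 \int_{\A'}t^{-n-1}\partial_4H(\nabla\Psi)\dd X=\int T_4\zeta\dd\nu<\infty.
\]
We obtain
\[
 \int t^2\tr\big(D^2H(\nabla\Psi)D^2\Psi\big)\dd\mu
 \le\int\psi^{-n}|\nabla\psi|^2\dd x+n\int T_4\zeta\dd\nu.
\]
At the point $T(X)$ we have $D^2H(\nabla\Psi)D^2\Psi=Dz(X)W(X)^{-1}$. This
proves \eqref{eq:E2}.

For \eqref{eq:E3}, let $\mathcal C_j=\mathcal C\cap\{t\le j\}$ with $j$
large, and put
\[
 h_j(p)=\sup_{X'\in\mathcal C_j}\big(p\cdot X'-\Psi(X')\big).
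\]
This convex function has its subgradients in $\mathcal C_j$. It agrees with
$h$ on $\{\nabla h\in\mathcal C_j\}$, and so do its first and second
derivatives almost everywhere on that set. Let $h_{j,i}$ be the
mollifications of $h_j$, and put $S=\nabla h_{j,i}(\nabla w)$. Both $DS$ and
$Dz-2\kappa I$ are nonnegative and self-adjoint for the inner product
$D^2w$, so their product has nonnegative trace. Thus Lemma~\ref{lem:stress}
applies to $S$. We let $i\to\infty$ and then $j\to\infty$. Fatou's lemma
handles the term $t^2\tr((Dz-2\kappa I)DS)$. Dominated convergence handles
the others, because $1\le\partial_4h_j(\nabla w)\le T_4$ a.e.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
Add \eqref{eq:E2} and \eqref{eq:E3} and subtract \eqref{eq:E1}. The terms
containing $\zeta$ cancel, and we are left with
\begin{equation}\label{eq:sum}
 \int\psi^{-n}|\nabla\psi|^2-\int_D\phi^{-n}|\nabla\phi|^2+\mathfrak B
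 \ge2\int\nabla\Lambda\cdot(\bar T-x)\dd\nu+\int t^2\mathcal R\dd\nu,
\end{equation}
where
\[
 \mathcal R=\tr\big(Dz\,(r^2W^{-1}+W-2rI)\big)-2\kappa\Theta,\qquad
 \Theta=\tr W-4-(n+2)(r-1).
\]
Since $n+2=4(1+M/2)$, equation \eqref{eq:jacobian} and the
arithmetic--geometric mean inequality give
\begin{equation}\label{eq:amgm}
 \tr W\ge4r^{1+M/2}\ge4+(n+2)(r-1),\qquad
 r^2\tr W^{-1}\ge4r^{1-M/2}\ge4r-2Mr(r-1).
\end{equation}
Here we also used the convexity of $r^{1+M/2}$ and of $r^{-M/2}$. In
particular, $\Theta\ge0$. For the inner product $D^2w$, the operator
$r^2W^{-1}+W-2rI$ is nonnegative and $Dz\ge2kI$. Together with
$\kappa\le k$, this yields
\[
 \mathcal R\ge2k\big[r^2\tr W^{-1}+\tr W-8r-\Theta\big]
 =2k\big[r^2\tr W^{-1}-4r+2M(r-1)\big]\ge-4Mk(r-1)^2.
\]
The integrals of $t^{3+M/2}$ with respect to $\nu$ and $\mu$ are at most
$\frac2{3M}|D|$ and $\frac2{3M}|B_L|$. By \eqref{eq:bounds} and H\"older's
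inequality,
\[
 \int t^2\mathcal R\dd\nu\ge-4Mk_0\int t^{1+M/2}(T_4^2+t^2)\dd\nu
 \ge-6k_0\big(|D|+|B_L|\big).
\]
Let $\pi$ be the image of $(n+1)\nu$ under $X\mapsto(x,\bar T(X))$.
Multiplying \eqref{eq:sum} by $M^2$ and using \eqref{eq:dictionary}, we
obtain \eqref{eq:transport}.
\end{proof}

\section{Comparison with a convex solution}\label{sec:comparison}

We prove Theorem~\ref{thm:comparison} by letting $M$ tend to zero in
Proposition~\ref{prop:transport}. We need the following theorem of Gabriel
\cite{Gabriel} and Lewis \cite{Lewis}. If $K$ is a convex body, then
$\nabla u_K\ne0$ outside $K$, and for $0<s<1$ the set $\{u_K\ge s\}$ is a
convex body whose boundary has positive principal curvatures. Their results
concern bounded convex rings. Convexity in the exterior case follows by
exhaustion, and the other assertions then follow by considering the ring
$\{s<u_K<1\}$. Recall also that
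$\int_{\{u_K=s\}}|\nabla u_K|\dd S=\Cp(K)$ for $0<s<1$.

Let $K$ be a convex solution and write $u=u_K$. After a translation, the
origin is an interior point of $K$. By \eqref{eq:B1}, $\nabla u$ is bounded.
Also $g\le\lambda$ on $\partial K$, and hence on $K$.

\subsection{Admissible functions from the potential}

Fix $0<\varepsilon<\frac12$ and put $G=\lambda+\varepsilon-g$. By
\eqref{eq:B1} and compactness, there is $s_0\in(1-\varepsilon,1)$ such that
$|\nabla u|^2<G$ in $\{s_0\le u<1\}$. By \eqref{eq:B2} and the weak
continuity of the surface measures of convex bodies,
\[
 \lim_{s\uparrow1}\int_{\{u=s\}}\big(\sqrt G-|\nabla u|\big)\dd S
 \le\sqrt\varepsilon\,\mathcal H^2(\partial K).
\]
Hence we can choose $s_1\in(s_0,1)$ such that
\begin{equation}\label{eq:almost}
 \int_{\{u=s_1\}}\big(G-|\nabla u|^2\big)\dd S\le C\sqrt\varepsilon,
\end{equation}
with $C$ independent of $\varepsilon$. Set
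\[
 D=\{u>\varepsilon\},\qquad K_\varepsilon=\{u\ge s_1\},\qquad
 \gamma(s)=\frac{(1+\varepsilon)s}{s+\varepsilon}.
\]
The function $\gamma$ is concave, with $\gamma'>0$, $\gamma(0)=0$ and
$\gamma(1)=1$. Let $U=1$ on $K_\varepsilon$ and $U=0$ outside $D$. In
$D\setminus K_\varepsilon$ define $U=f(u)$ by
\begin{equation}\label{eq:profile}
 \int_0^{f(u)}\frac{\mathrm ds}{\sqrt{\gamma(s)-s^R}}=\alpha(u-\varepsilon),
\end{equation}
where $\alpha\ge1$ is chosen so that $f(s_1)=1$. Thus
\[
 f'^2=\alpha^2\big(\gamma(f)-f^R\big),\qquad
 f''=\frac{\alpha^2}2\big(\gamma'(f)-Rf^{R-1}\big).
\]
Since $\gamma(s)-s^R\ge s-s^2$, dominated convergence applies in
\eqref{eq:profile}. As $M\downarrow0$, the number $\alpha$ converges, and
$f$ converges uniformly to an increasing homeomorphism of
$[\varepsilon,s_1]$ onto $[0,1]$. If we then let $\varepsilon\downarrow0$,
we have $\alpha\to1$ and $U\to u$ uniformly.

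Finally, put
\[
 \phi=U^{-1/M},\qquad\Lambda=\frac{R\alpha^2}{2M}G.
\]
By \eqref{eq:dictionary}, in $D\setminus K_\varepsilon$ we have
\begin{equation}\label{eq:residual}
 \varrho:=MU^{R-1}(\Lambda-\N\phi)
 =\frac{\alpha^2}2\Big[\gamma'(U)|\nabla u|^2
 +RU^{R-1}\big(G-|\nabla u|^2\big)\Big].
\end{equation}

\begin{lemma}\label{lem:construction}
For fixed $\varepsilon$ and all sufficiently small $M$, we have
$\varrho\ge0$, and the following holds. For small $\sigma>0$, the function
$\phi_\sigma=\phi+\sigma|x|^2$ is admissible for $\Lambda+c_\sigma$, where
the constants $c_\sigma$ tend to zero with $\sigma$. One can take
$k_0\le C_\varepsilon/M$, with $C_\varepsilon$ independent of $M$ and
$\sigma$.
\end{lemma}

\begin{proof}
Since $f'(s_1)=0$, we have $\phi\in C^{1,1}_{\rm loc}(D)$. In
$D\setminus K_\varepsilon$, the Hessian of $\phi$ is a positive multiple of
\[
 \beta\,\nabla u\otimes\nabla u-D^2u,\qquad
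 \beta=\frac{(1+1/M)f'^2-ff''}{ff'}.
\]
The inequalities $f\gamma'(f)\le\gamma(f)$ and $R/2\ge1+1/M$ show that the
numerator is at least $\alpha^2\gamma(f)/M$. The denominator is at most
$\alpha\gamma(f)$. Thus $\beta\ge1/M$. On the compact set
$\{\varepsilon\le u\le s_1\}$, the form $-D^2u$ is positive definite on
$(\nabla u)^\perp$. Hence $\phi$ is convex for small $M$.

Where $u\ge s_0$, both terms in \eqref{eq:residual} are positive. Where
$u\le s_0$, the first has a positive lower bound independent of $M$, while
$RU^{R-1}\to0$ uniformly. So $\varrho\ge0$ for small $M$, and $\phi$
satisfies (A2) in $D\setminus K_\varepsilon$. In the interior of
$K_\varepsilon$ we have $\N\phi=0\le\Lambda$. At points of
$\partial K_\varepsilon$, extend $f$ by even reflection about $s_1$. The
resulting function $f(u)^{-1/M}$ is of class $C^2$, touches $\phi$ from
above, and satisfies the required inequality by continuity.

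Next, $|\nabla U|\le C_\varepsilon\sqrt U$, so
$|\nabla\phi|\le(C_\varepsilon/M)\phi^{1+M/2}$. Since $\phi=1$ on $K$, this
gives (A3) for $\phi_\sigma$ with the stated bound on $k_0$. Condition (A1)
is clear. For fixed $M$ we have $0\le\phi\Delta\phi\le C\phi^{2+M}$, and so
adding $\sigma|x|^2$ changes $\N\phi$ by $O(\sigma\phi^{2+M})$. The same is
true for the functions touching $\phi$ from above. Near $\partial D$ we have
$\N\phi=-\phi^{3+M}\Delta U/M\le-c\phi^{3+M}$, which absorbs this change.
Elsewhere the change is $O(\sigma)$. This proves (A2) for $\phi_\sigma$.
\end{proof}

\begin{lemma}\label{lem:boundary-term}
Fix $L>0$, and let $\mathfrak B$ be defined by \eqref{eq:def-B} for the
above $\phi$ and $\Lambda$. Then
\[
 \limsup_{\varepsilon\downarrow0}\ \limsup_{M\downarrow0}\ M^2\mathfrak B\le0.
\]
\end{lemma}

\begin{proof}
We have $\mathfrak h=0$ on $K_\varepsilon$. With
$\mathbf e=-\nabla u/|\nabla u|$, formula \eqref{eq:residual} gives
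\[
 M^2\mathfrak B=2\int_{D\setminus K_\varepsilon}\varrho\,
 \Big[|\nabla U|(L-x\cdot\mathbf e)+MU\big(1-U^{1/M}\big)\Big]\dd x.
\]
The second term in the bracket contributes at most
$C_\varepsilon\big(M+MR\int_{D\setminus K_\varepsilon}U^R\big)$. This tends
to zero with $M$, because $MR\le4$ and $U^R\to0$ pointwise in
$D\setminus K_\varepsilon$.

The superlevel sets of $u$ are convex and contain the origin. Hence
$L-x\cdot\mathbf e\le L$ everywhere, and $L-x\cdot\mathbf e\le0$ where
$u\le u_L:=\min\{\frac12,\min_{\overline{B_L}}u\}$. Take
$\varepsilon<u_L$. By the coarea formula, the first term contributes at most
\[
 \alpha^2L\int_{f(u_L)}^1\int_{\{U=s\}}
 \Big[\gamma'(s)|\nabla u|^2+Rs^{R-1}\big(G-|\nabla u|^2\big)\Big]\dd S\dd s.
\]
The part with $\gamma'$ is at most
$\alpha^2L\|\nabla u\|_\infty\Cp(K)\big(1-\gamma(f(u_L))\big)$, which tends
to zero in the iterated limit. As $M\downarrow0$, the measures
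$Rs^{R-1}\dd s$ concentrate at $s=1$. So the upper limit of the other part
is at most $C\sqrt\varepsilon$, by \eqref{eq:almost}.
\end{proof}

\subsection{Passage to the limit}

For densities $a,b$ of equal mass, let $\mathcal M(a,b)$ be the supremum of
$\int\nabla g(x)\cdot(y-x)\dd\pi$ over all nonnegative $\pi$ with these
marginals. Suppose that $a_j\to a$ in $L^1$, with supports in a fixed
bounded set, and that $\int(1+|y|)|b_j-b|\to0$. Then
\begin{equation}\label{eq:usc}
 \limsup_{j\to\infty}\mathcal M(a_j,b_j)\le\mathcal M(a,b).
\end{equation}
Indeed, any sequence of couplings is tight and has uniformly integrable
first moments. Moreover, any selection of subgradients of $g$ is continuous
at the points where $g$ is differentiable. So the integrand is continuous
almost everywhere for each limit coupling.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $v:\R^3\to[0,1]$ be Lipschitz, with support in some ball $B_L$, and
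assume that $F=\{v=1\}$ has volume larger than $|K|$. As $M\downarrow0$ we
have $U^R\to\mathbf 1_{K_\varepsilon}$ and $v^R\to\mathbf 1_F$ in $L^1$. For
small $\varepsilon$, and then small $M$, there is therefore
$\vartheta\in(0,1]$ with $\int(\vartheta v)^R=\int_D\phi_\sigma^{-n-1}$.

Apply Proposition~\ref{prop:transport} to $\phi_\sigma$ and $\vartheta v$,
and let $\sigma\downarrow0$. The integrands in \eqref{eq:def-B} remain
uniformly bounded. We have $(2M/R)\nabla\Lambda=-\alpha^2\nabla g$, and
$\int|\nabla U|^2\ge\Cp(K)$ because $U=1$ on $K$. Hence
\[
 \int|\nabla v|^2\ge\Cp(K)
 -\alpha^2\mathcal M\Big(U^R,\frac{\int U^R}{\int v^R}\,v^R\Big)
 -M^2\mathfrak B-6MC_\varepsilon\big(|D|+|B_L|\big).
\]
Now let $M\downarrow0$ and then $\varepsilon\downarrow0$.
Lemma~\ref{lem:boundary-term} and \eqref{eq:usc} give
\begin{equation}\label{eq:lipschitz-case}
 \int|\nabla v|^2\ge\Cp(K)
 -\mathcal M\Big(\mathbf 1_K,\frac{|K|}{|F|}\mathbf 1_F\Big).
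\end{equation}

Let $E$ be as in the theorem. We may assume that there is
$v_0\in D^{1,2}(\R^3)$ with $v_0\ge1$ a.e. on $E$. Fix $\tau>0$, take
$v_1\in C_c^\infty$ close to $v_0$, and put
$v_2=\min\{(1+\tau)v_1^+,1\}$. By the Sobolev inequality, $v_2=1$ on a
compact set $F_0\subset E$ with $|E\setminus F_0|$ as small as we wish. For
small $\tau'>0$, the function $v_2\,(1-\tau'\min\{\dist(\cdot,F_0),1\})$
equals $1$ exactly on $F_0$ and has nearly the energy of $v_2$. A dilation
by a factor close to $1$ makes the volume of this set larger than $|K|$. In
this way we obtain a sequence of functions $v$ as above with
\[
 \limsup\int|\nabla v|^2\le\int|\nabla v_0|^2,\qquad
 \int(1+|y|)\,|\mathbf 1_F-\mathbf 1_E|\dd y\to0.
\]
Now \eqref{eq:lipschitz-case} and \eqref{eq:usc} yield
\eqref{eq:comparison}.
\end{proof}

\section{Existence of convex solutions and the minimization problem}
\label{sec:existence}

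The construction of convex solutions does not use a variational principle.
Their minimality will come from Theorem~\ref{thm:comparison}. On convex
bodies, $\Cp(K)$ and $u_K$ depend continuously on $K$, the latter in the
uniform norm. This follows by comparing $K$ with nearby dilates.

\subsection{A discrete Bernoulli problem}

\begin{proposition}\label{prop:existence}
Let $0<m<|B_L|$, and let $\widehat g:B_L\to\R$ be convex, with
$\widehat g\to+\infty$ at $\partial B_L$. Then there is a convex solution
$K\subset B_L$ for $\widehat g$ with $|K|=m$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the set of convex bodies in $\overline{B_L}$ of volume
at least $m$. We identify bodies with their support functions. By the
Brunn--Minkowski inequality, $\mathcal X$ is a compact convex subset of
$C(\mathbb S^2)$. Fix $0<\delta<1$. For $K\in\mathcal X$ put
\[
 d_K(x)=\dist\big(x,\{u_K\le1-\delta\}\big),\qquad
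 F_K(x)=\widehat g(x)+\delta|x|^2+\frac{\delta^2}{d_K(x)^2}.
\]
The open convex set $O=B_L\cap\{u_K>1-\delta\}$ has volume larger than $m$.
On $O$ the function $d_K$ is concave and positive. So $F_K$ is strictly
convex there, and it tends to $+\infty$ at $\partial O$. Exactly one
sublevel set of $F_K$ has volume $m$. This set belongs to $\mathcal X$ and
depends continuously on $K$. By Schauder's theorem there are $K_\delta$ and
$\lambda_\delta$ with
\[
 K_\delta=\{F_{K_\delta}\le\lambda_\delta\},\qquad|K_\delta|=m.
\]
Write $u_\delta$ and $d_\delta$ for the corresponding functions. Along a
sequence $\delta\downarrow0$, we have $K_\delta\to K$ with $|K|=m$, and
$\lambda_\delta\to\lambda\in(-\infty,+\infty]$. The bodies
$\{u_\delta\ge1-\delta\}$ also converge to $K$.

We first prove \eqref{eq:B2}. Fix $\lambda'<\lambda$, and let
$q=\sqrt{(\lambda'-\widehat g)_+}$, extended by zero to a continuous
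function on $\R^3$. For small $\delta$ we have $qd_\delta\le\delta$ on
$N_\delta=\{1-\delta<u_\delta<1\}$. By the coarea formula,
\begin{align*}
 \Cp(K_\delta)&=\frac1\delta\int_{N_\delta}|\nabla u_\delta|^2
 \ge\frac1\delta\int_{N_\delta}\big(2q|\nabla u_\delta|-q^2\big)\\
 &\ge\frac2\delta\int_{1-\delta}^1\int_{\{u_\delta=s\}}q\dd S\dd s
 -\int_0^\infty\int_{\{d_\delta=s\delta\}}
 q^2\mathbf 1_{\{q\le1/s\}}\dd S\dd s.
\end{align*}
All these surfaces bound convex bodies that converge to $K$. The first term
therefore tends to $2\int_{\partial K}q\dd S$. In the second, the integrand
is upper semicontinuous and the inner integral is at most
$C\min\{1,s^{-2}\}$. So the upper limit of the double integral is at most
\[
 \int_0^\infty\int_{\partial K}q^2\mathbf 1_{\{q\le1/s\}}\dd S\dd s
 =\int_{\partial K}q\dd S.
\]
Thus $\Cp(K)\ge\int_{\partial K}q\dd S$ for every $\lambda'<\lambda$. Since
$m<|B_L|$, the set $\partial K\cap B_L$ has positive area. It follows that
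$\lambda<\infty$, that $K\subset\{\widehat g\le\lambda\}\Subset B_L$, and
that \eqref{eq:B2} holds.

We turn to \eqref{eq:B1}. For $a\in\R^3$, the function
$u_\delta-u_\delta(\cdot+a)$ is subharmonic outside $K_\delta$ and vanishes
at infinity. Put $c^2=\lambda+1-\min\widehat g$. For small $\delta$ we have
$d_\delta\ge\delta/c$ on $K_\delta$. The maximum principle then gives
\begin{equation}\label{eq:discrete-lip}
 u_\delta(x)-u_\delta(x+a)\le\delta\qquad
 \text{for all }x\in\R^3\text{ and }|a|\le\delta/c.
\end{equation}
In particular, $u_K$ is Lipschitz.

Fix $x_0\in\partial K$, a number $q_0>\sqrt{\lambda-\widehat g(x_0)}$ and a
unit vector $e$. There is a ball $B$ centered at $x_0$ such that
$d_\delta\ge\delta/q_0$ on $K_\delta\cap B$ for all small $\delta$. The
continuous functions
\[
 V_\delta=\Big(\frac{u_\delta-u_\delta(\cdot+\delta e/q_0)}\delta-1\Big)_+
\]
vanish on $K_\delta\cap B$, and so they are subharmonic in $B$. They are
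uniformly bounded, by iterating \eqref{eq:discrete-lip}. They converge
almost everywhere in $B$ to the function $V$ that equals $0$ on $K$ and
$(-\partial_eu_K/q_0-1)_+$ outside $K$.

Let $\ell=\limsup_{y\to x_0,\,y\notin K}V(y)$. Passing to the limit in the
mean value inequality for $V_\delta$, we see that $\ell$ is at most the
average of $V$ over any small ball centered at $x_0$. The body $K$ has
positive density $\vartheta_0$ at $x_0$. Hence
$\ell\le(1-\vartheta_0)\ell$, and so $\ell=0$. Since $e$ and $q_0$ were
arbitrary and $\nabla u_K$ is bounded, \eqref{eq:B1} follows.
\end{proof}

\subsection{Proofs of the main results}

We use the following elementary bound for a convex body $K$:
\begin{equation}\label{eq:moment}
 \int_K|x|\dd x\ge\frac{|K|}{128}\max_K|x|.
\end{equation}
To prove it, shrink $K$ by the factor $\frac14$ about a point where $|x|$ is
largest. On the resulting body, $|x|\ge\frac12\max_K|x|$.

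\begin{proof}[Proof of Theorem~\ref{thm:main}]
A coercive convex function satisfies $g\ge c|x|-C$ with $c>0$. Hence a set
$E$ of volume $m$ with $\F(E)<\infty$ has finite first moment. Let $K$ be a
convex solution of volume $m$. For every $\pi\in\Pi(K,E)$ we have
$\int_Eg-\int_Kg=\int(g(y)-g(x))\dd\pi$. Adding this to
\eqref{eq:comparison} gives \eqref{eq:deficit}. The integrand there is
nonnegative, so $K$ is a minimizer.

For existence, let $B$ be the ball of volume $m$ centered at the origin, and
take $L$ so large that $B\subset B_{L-1}$. Apply
Proposition~\ref{prop:existence} to
\[
 \widehat g(x)=g(x)+\frac{(|x|-L+1)_+^2}{L-|x|}.
\]
We obtain a convex solution $K\subset B_L$. Beyond a radius close to $L$,
continue the added term as an affine function of $|x|$. This gives a finite
convex function on $\R^3$ that is at least $g$, equals $g$ on $B$, and still
has $K$ as a convex solution. By the first part of the proof,
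$\int_Kg\le\F(B)$. By \eqref{eq:moment}, $K$ lies in a ball that does not
depend on $L$. For large $L$ we therefore have $K\subset B_{L-1}$, and $K$
is a convex solution for $g$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:unique} and \ref{cor:stability}]
By convexity, the integrand in \eqref{eq:deficit} is at least
$g(x)+g(y)-2g(\frac{x+y}2)$. This function is continuous and nonnegative, so
its integral attains a minimum on $\Pi(K,E)$. If $E$ is a minimizer, that
minimum is zero. When $g$ is strictly convex, the optimal coupling is then
concentrated on the diagonal, and $E=K$ up to a null set. Every convex
solution of volume $m$ is a minimizer, and so it equals $K$.

If $g-\frac a2|x|^2$ is convex, the integrand is at least $\frac a2|x-y|^2$,
which gives the stability estimate. For $g=\frac a2|x|^2$ the minimizer $K$
is a centered ball, and equality holds for all translates of $K$.
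\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:container}]
Let $K_j$ be a convex solution of volume $m$ for $g_j=j\dist(\cdot,C)$. By
Theorem~\ref{thm:main},
\[
 \Cp(K_j)+j\int_{K_j}\dist(x,C)\dd x\le I(C,m).
\]
By \eqref{eq:moment}, the bodies $K_j$ are uniformly bounded. A subsequence
converges to a convex body $K\subset C$ of volume $m$, and
$\Cp(K)=\lim\Cp(K_j)=I(C,m)$.

Now suppose that $C=(1-\theta)C_0'+\theta C_1'$, where $0<\theta<1$ and
$C_0',C_1'$ are convex bodies of volume at least $m$. Let $h_C$ denote the
support function. Theorem~\ref{thm:comparison} gives
\[
 I(C_i',m)\ge\Cp(K_j)
 -\int_{K_j}\big[h_{C_i'}(\nabla g_j)-x\cdot\nabla g_j\big]\dd x,
 \qquad i=0,1.
\]
Since $g_j$ is convex and vanishes on $C$, we have
$h_C(\nabla g_j)-x\cdot\nabla g_j\le-g_j\le0$. We take the convex
combination of the two inequalities and let $j\to\infty$. This gives
\[
 I(C,m)\le(1-\theta)I(C_0',m)+\theta I(C_1',m).
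\]
Apply this with $m=1$, $C_i'=m_i^{-1/3}C_i$ and
$\theta=m_1^{1/3}/(m_0^{1/3}+m_1^{1/3})$. The scaling law
$I(sC,s^3m)=sI(C,m)$ turns it into \eqref{eq:subadditive}.
\end{proof}

\begin{remark}\label{rem:dimension}
The dimension enters through \eqref{eq:amgm}. As $M\downarrow0$, the
exponent in \eqref{eq:jacobian} tends to $4$, which is the dimension of the
epigraph. This gives $\Theta\ge0$, and it also makes the loss in the second
inequality of \eqref{eq:amgm} of order $M$. In $\R^N$ with $N\ge4$, the
quantity corresponding to $\Theta$ can be negative, and the bound
$\kappa\le k$ is no longer sufficient. The present argument gives no result
in those dimensions.
\end{remark}

\appendix
\section{Boundary behavior of the calibration}\label{app:boundary}

The estimate \eqref{eq:trace} degenerates on the graph of $\phi$, where $Q$
loses rank. The following argument avoids any use of second derivatives of
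$\Gamma$ on the graph.

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
We consider points $X$ with $x\in D'$ and $0<d<1$. Let $P$ be the paraboloid
associated with $X$. The function $\phi-P$ is nonnegative, and its Hessian
is uniformly bounded in a fixed neighborhood of $\overline{D'}$. By
\eqref{eq:bounds}, its value at $x$ is at most $Cd$. Hence
$|\nabla\phi(x)-\xi|^2\le Cd$. Using \eqref{eq:bounds} again, we get
\begin{equation}\label{eq:nQn}
 \nn^TQ\nn=|\nabla\phi-\xi|^2+\zeta-|\xi|^2\le Cd.
\end{equation}
This proves the first assertion.

By \eqref{eq:Dz}, $\nn^T(Dz-2kI)=2k\,\nn^TQD^2\Gamma$. Since
$D^2\Gamma\ge0$, the bounds \eqref{eq:trace} and \eqref{eq:nQn} imply
\[
 |\nn^TQD^2\Gamma|^2\le(\tr D^2\Gamma)\,\nn^TQD^2\Gamma Q\nn
 \le(\tr D^2\Gamma)\tr(QD^2\Gamma)\,\nn^TQ\nn\le Cd\tr D^2\Gamma.
\]
By \eqref{eq:bounds}, the convex function $\Gamma$ is Lipschitz on each
bounded convex set $\A\cap\{t<j\}$. So $\tr D^2\Gamma$ is integrable on that
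set. By the Cauchy--Schwarz inequality, the left-hand side of
\eqref{eq:traction1} is at most
\[
 C\Big(\int_{\{x\in D',\ \delta<d<2\delta\}}\tr D^2\Gamma\dd X\Big)^{1/2},
\]
which tends to zero.

Finally, put $\xi^s(x)=\xi(x,\phi(x)+s)$. For almost every $(x,s)$, the
chain rule gives $2\dv\xi^s=\dv z+\nn^TDz\,e_4$. Together with
\eqref{eq:def-z}, this shows that at the point $(x,\phi(x)+s)$,
\[
 k-\kappa=\frac\Lambda{t^2}+\frac{n\zeta}{2t}-\dv\xi^s
 +\frac12\nn^T(Dz-2kI)e_4.
\]
We average this identity over $s\in(\delta,2\delta)$. The last term tends to
zero in $L^1(D')$, by \eqref{eq:traction1}. Since $\xi^s\to\nabla\phi$
uniformly, $\dv\xi^s\to\Delta\phi$ in the sense of distributions. The
averages therefore converge in that sense to
\[
 \frac\Lambda{\phi^2}+\frac{n|\nabla\phi|^2}{2\phi}-\Delta\phi
 =\frac{\Lambda-\N\phi}{\phi^2}.
\]
They are uniformly bounded, by \eqref{eq:bounds} and \eqref{eq:Dz}. This
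proves \eqref{eq:traction2}.
\end{proof}

\end{document}
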